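\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\X}{\mathscr{X}}
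\newcommand{\Wy}{\mathscr{W}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ST}{\mathbb{M}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\noindent{\LARGE\textbf{Haag Duality in Thermal and Locally Normal Sectors}}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small\textbf{Abstract.} We compute the dual local algebras of the Klein--Gordon field in an arbitrary locally normal representation, on any four-dimensional globally hyperbolic spacetime. For a bounded region, generalised Haag duality holds exactly when the representation is factorial and Haag duality holds in a pure Hadamard reference state. For wedges this statement is false, although duality does hold for them in the quasi-free KMS states of every mass $m\geq0$. We then consider the gauge-invariant part of any net of Bose fields that satisfies a split condition and a local duality condition. In a homogeneous factorial state, duality holds if and only if the gauge symmetry is unbroken. In particular, it fails in a Bose--Einstein condensate.}

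\section{Introduction}

A net of von Neumann algebras is Haag dual if every operator commuting with the observables in the causal complement $\Oc'$ of a region $\Oc$ is itself an observable in $\Oc$. Araki proved this for the free scalar field in the vacuum~\cite{Araki63,Araki64}, and the property is a basic hypothesis in the theory of superselection sectors~\cite{DHR}. In a thermal representation the global algebra $\M$ has a large commutant, and the appropriate condition becomes
\begin{equation}\label{eq:intro}
\M(\Oc)'=\M(\Oc')\vee\M'.
\end{equation}
Galanda and Sangaletti~\cite{GS} recently established this \emph{generalised Haag duality} for the quasi-free KMS states of the massive scalar field on Minkowski spacetime, and for diamonds whose base lies in a hyperplane of constant time. They left open the case of boosted diamonds and of other Cauchy surfaces.
\medskip

Two older lines of work also go beyond the vacuum. Driessler~\cite{Driessler} showed that the split property and a condition on relative commutants imply Haag duality in all locally normal \emph{irreducible} representations. His theorem was simplified by Summers~\cite{Summers} and applied to massive two-dimensional theories by M\"uger~\cite{Mueger}. Verch~\cite{Verch93,Verch97} obtained the corresponding result for the Klein--Gordon field on curved spacetimes. On the other hand, Junker and Schrohe~\cite{JS} proved a form of duality for adiabatic states on curved spacetimes. These states may be mixed, but they are \emph{quasi-free}.
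\medskip

Several obstructions to duality are known as well. Roberts~\cite{Roberts76} related its failure in a vacuum representation to the spontaneous breakdown of a gauge symmetry. On the lattice, a pure state can violate duality for cones~\cite{WW}, and an entropic criterion is available~\cite{LvL}. For conformal nets on the line, the dual net in a KMS state is the thermal completion studied in~\cite{CLTW}; the associated modular conjugations are discussed in~\cite{GPP}.
\medskip

Our purpose is to find out when duality in the vacuum implies~\eqref{eq:intro}. We obtain three results.

First, we prove~\eqref{eq:intro} for the Klein--Gordon field in every locally normal factorial representation, on every four-dimensional globally hyperbolic spacetime, and for every bounded region that satisfies duality in a reference vacuum. Factoriality and duality in the reference vacuum are also necessary. The state need not be pure, quasi-free or stationary. This contains the main theorem of~\cite{GS} and settles the cases left open there. The proof extends Driessler's method to reducible representations; for quasi-free states and diamonds the conclusion overlaps with~\cite{JS}.

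Second, we show that this theorem cannot be extended to any diamond with smooth edge that is unbounded together with its complement. The quasi-free KMS states on Minkowski spacetime, however, do satisfy duality for such regions, in the massless case too.

Third, we compute the dual algebras for the gauge-invariant part of a field net, in any locally normal state and without reference to a model. For homogeneous factorial states, thermal ones included, we find that~\eqref{eq:intro} is equivalent to the absence of spontaneous symmetry breaking. It follows that Haag duality in the vacuum does not imply~\eqref{eq:intro} in a primary KMS state, even in the presence of a mass gap.
\medskip

Section~\ref{sec:setup} introduces the models and states the three theorems. Section~\ref{sec:general} contains the model-independent arguments, and Section~\ref{sec:scalar} applies them to the scalar field. The results of Araki and Verch on which we rely are stated in Appendix~\ref{app:quoted}, and two estimates on cut-off functions are proved in Appendix~\ref{app:technical}.

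\subsection{Notation}

For self-adjoint sets of operators we put $X\vee Y=(X\cup Y)''$. The symbol $\otimes$ between von Neumann algebras is the von Neumann tensor product. Commutants and intersections of such products are computed factor by factor~\cite[Thm.~IV.5.9, Cor.~IV.5.10]{Takesaki}. Representations are unital and act on non-zero Hilbert spaces. A representation is \emph{factorial} if it generates a factor, and a state is factorial if its GNS representation is. Fixed points of a group $G$ carry a superscript $G$. We write $a\asymp b$ if $C^{-1}a\leq b\leq Ca$ for some constant $C>0$.

\section{Setup and results}\label{sec:setup}

\subsection{Real scalar field}

Let $\ST$ be a four-dimensional globally hyperbolic spacetime, and let $\operatorname{E}$ be the causal propagator of $\Box-r$, where $r$ is a smooth real function. On Minkowski spacetime we always take $r=m^2$ with $m\geq0$. The space $\D=C_c^\infty(\ST,\mathbb{R})/\ker\operatorname{E}$ carries the symplectic form $\sigma$ induced by $\operatorname{E}$. Its Weyl algebra $\mathcal{A}$ is generated by unitaries satisfying
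\[
\Wy(u)\Wy(v)=e^{-i\sigma(u,v)/2}\,\Wy(u+v),\qquad u,v\in\D .
\]
For an open set $\Oc$, let $\D(\Oc)\subset\D$ be the image of $C_c^\infty(\Oc,\mathbb{R})$ and $\mathcal{A}(\Oc)$ the $\operatorname{C}^*$-algebra generated by the corresponding unitaries. The set $\Oc'$ is the interior of the causal complement of $\Oc$.

Cauchy surfaces are smooth and spacelike. Given one, $\Sigma$, we identify $\D$ with the space of smooth compactly supported Cauchy data $u=(u_0,u_1)$, so that $\sigma(u,v)=\int_\Sigma(u_0v_1-u_1v_0)$~\cite{Dimock}. For an open set $\B\subset\Sigma$, the \emph{diamond} $C(\B)$ is the interior of the domain of dependence of $\B$. One has
\begin{equation}\label{eq:diamond}
\D(C(\B))=\{u\in\D:\supp u\subset\B\},\qquad C(\B)'=C(\Sigma\setminus\overline{\B}).
\end{equation}
As in~\cite{Verch97}, the diamond is \emph{regular} if $\B$ is relatively compact and $\partial\B$ is contained in finitely many smooth two-dimensional submanifolds. We say that $\B$ has \emph{smooth boundary} if it is the interior of a closed subset of $\Sigma$ that is a three-dimensional submanifold with boundary. An open set $\Oc\subset\ST$ is called \emph{bounded} if it lies in a diamond with relatively compact base. This does not depend on $\Sigma$, and every relatively compact open set is bounded.
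\medskip

A quasi-free state has the form $\omega(\Wy(u))=e^{-\|u\|_\mu^2/2}$. Its \emph{covariance} $\mu$ is a real scalar product on $\D$ whose norm satisfies
\begin{equation}\label{eq:dominate}
|\sigma(u,v)|\leq2\|u\|_\mu\|v\|_\mu .
\end{equation}
We fix a pure quasi-free Hadamard state $\omega^\infty$, with covariance $\mu_\infty$ and GNS representation $\pi_\infty$. On Minkowski spacetime we choose the vacuum. There we also have the quasi-free KMS states $\omega^\beta$, $0<\beta<\infty$. In terms of the vacuum one-particle map $K$ and the one-particle Hamiltonian $h=(|\mathbf{p}|^2+m^2)^{1/2}$,
\begin{equation}\label{eq:covariances}
\|u\|_{\mu_\infty}^2=\|Ku\|^2,\qquad \|u\|_{\mu_\beta}^2=\|\coth(\beta h/2)^{1/2}Ku\|^2 .
\end{equation}
For every $m\geq0$ the two-point functions of $\omega^\beta$ and $\omega^\infty$ differ by a smooth function, so $\omega^\beta$ is a Hadamard state.

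For any representation $\pi$ of $\mathcal{A}$ we set
\[
\M_\pi(\Oc)=\pi(\mathcal{A}(\Oc))'',\qquad \M_\pi=\pi(\mathcal{A})'',\qquad \Z_\pi=\M_\pi\cap\M_\pi',
\]
and we abbreviate $\M_{\pi_\infty}(\Oc)$ to $\M_\infty(\Oc)$.

\begin{definition}
A representation $\pi$ of $\mathcal{A}$ is locally normal if, for each bounded $\Oc$, the map $\pi_\infty(a)\mapsto\pi(a)$, $a\in\mathcal{A}(\Oc)$, extends to a normal representation of $\M_\infty(\Oc)$. The extension is again denoted by $\pi$.
\end{definition}

By Theorem~\ref{thm:verch}(ii), this class does not depend on $\omega^\infty$ and contains the GNS representations of all quasi-free Hadamard states.

\begin{definition}\label{def:GHD}
Generalised Haag duality holds for $\Oc$ in the representation $\pi$ if $\M_\pi(\Oc)'=\M_\pi(\Oc')\vee\M_\pi'$. Equivalently, by taking commutants,
\begin{equation}\label{eq:GHD}
\M_\pi(\Oc)=\M_\pi(\Oc')'\cap\M_\pi .
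\end{equation}
It holds in a state if it holds in the GNS representation of that state.
\end{definition}

For irreducible $\pi$ this is ordinary Haag duality. For a KMS state $\M_\pi'=J\M_\pi J$, with $J$ the modular conjugation, and we recover the condition of~\cite{GS}.

\subsection{Fields with a gauge symmetry}\label{sec:gaugesetup}

Our second setting is axiomatic. Let $\Oc\mapsto\Ff(\Oc)$ be an isotonous net of von Neumann algebras on a common Hilbert space, indexed by the open double cones of a Minkowski spacetime of dimension at least three. Let $\Ff$ be the norm closure of their union. We assume the following.
\begin{enumerate}
\item[(F1)] Algebras of spacelike separated double cones commute. The translations act on $\Ff$ by automorphisms with $\tau_x(\Ff(\Oc))=\Ff(\Oc+x)$.
\item[(F2)] A strongly continuous unitary representation of a compact group $G$ induces automorphisms $\alpha_g$ that preserve each $\Ff(\Oc)$ and commute with the translations. For each $\Oc$ and each irreducible unitary matrix representation $D$ of $G$, there are $\psi_1,\dots,\psi_{\dim D}\in\Ff(\Oc)$ with
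\[
\psi_i^*\psi_j=\delta_{ij}1,\qquad \alpha_g(\psi_j)=\sum_i\psi_iD_{ij}(g).
\]
\item[(F3)] For each $\Oc$ there are $\Oc_1$ and a type I factor $\N$ with $\Ff(\Oc)\subset\N\subset\Ff(\Oc_1)$.
\item[(F4)] For each $\Oc\subset\Oc_1$ there is $\Oc_2$ with
$\Ff(\Oc)'\cap\Ff(\Oc_1)\subset\bigvee_{\Oc_3\subset\Oc'\cap\Oc_2}\Ff(\Oc_3)$.
\end{enumerate}
The first two conditions are the usual ones for Bose fields with a gauge group~\cite{DR}. The third is a weak split property, and the fourth is a local form of duality of the kind used in~\cite{Driessler,Summers}. We verify them for the charged free field in Section~\ref{sec:BEC}.

The observables are $\Af(\Oc)=\Ff(\Oc)^G$. They generate the $\operatorname{C}^*$-algebra $\Af$, which is the range of the mean $\mean=\int_G\alpha_g\,\mathrm{d}g$. Let $\omega$ be a locally normal state on $\Af$, that is, one that is normal on each $\Af(\Oc)$. In its GNS representation put
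\[
\M_\omega(\Oc)=\pi_\omega(\Af(\Oc)),\qquad \M_\omega(\Oc')=\bigvee_{\Oc_1\subset\Oc'}\M_\omega(\Oc_1),\qquad \M_\omega=\pi_\omega(\Af)'' .
\]
Generalised Haag duality is defined as in~\eqref{eq:GHD}. The state $\omega$ has the gauge-invariant extension $\omega\circ\mean$ to $\Ff$. The group $G$ acts on the two algebras
\[
\Pc=\pi_{\omega\circ\mean}(\Ff)',\qquad \Qc=\Pc\cap(\Pc^G)'.
\]
For factorial $\omega$, we call the gauge symmetry \emph{unbroken} if $\omega\circ\mean$ is factorial too. Otherwise the extension decomposes into several phases, and the symmetry is \emph{spontaneously broken}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\pi$ be a locally normal representation of the Klein--Gordon field on $\ST$, and let $\Oc$ be a bounded open set. Then $\M_\infty^d(\Oc)\coloneqq\M_\infty(\Oc')'$ is contained in the algebra of a bounded region, and
\begin{align}
\M_\pi(\Oc')'&=\pi(\M_\infty^d(\Oc))\vee\M_\pi'\;\cong\;\M^d_\infty(\Oc)\otimes\M_\pi',\label{eq:main1}\\
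\M_\pi(\Oc')'\cap\M_\pi&=\pi(\M_\infty^d(\Oc))\vee\Z_\pi\;\cong\;\M^d_\infty(\Oc)\otimes\Z_\pi.\label{eq:main2}
\end{align}
Generalised Haag duality holds for $\Oc$ in $\pi$ if and only if $\pi$ is factorial and Haag duality holds for $\Oc$ in $\pi_\infty$. In particular,
\[
\M_\pi(\Oc)'=\M_\pi(\Oc')\vee\M_\pi'
\]
for every locally normal factorial representation and every regular diamond, on any Cauchy surface.
\end{theorem}

The next theorem concerns regions that need not be bounded.

\begin{theorem}\label{thm:unbounded}
\begin{enumerate}[(a)]
\item Let $\B$ be an open subset with smooth boundary of a Cauchy surface $\Sigma\subset\ST$. Generalised Haag duality holds for $C(\B)$ in all locally normal factorial representations if and only if $\B$ or $\Sigma\setminus\B$ is relatively compact. If neither is, it fails in a pure quasi-free Hadamard state.
\item On Minkowski spacetime with $m>0$, let $\Oc$ be any open set. Generalised Haag duality holds for $\Oc$ in $\omega^\beta$ if and only if Haag duality holds for $\Oc$ in the vacuum.
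\item On Minkowski spacetime with $m\geq0$, the same equivalence holds for $\Oc=C(\B)$, where $\B$ is any open subset of a Cauchy surface $\Sigma=\{x^0=f(\mathbf{x})\}\cong\mathbb{R}^3$ with $\sup|\nabla f|<1$. Both dualities hold if, near each boundary point and in suitable Cartesian coordinates, $\B$ is the set above the graph of a continuous function. This includes all wedges.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gauge}
Assume \emph{(F1)--(F4)}. Let $\omega$ be a locally normal state on $\Af$ and $\Oc$ a double cone.
\begin{enumerate}[(a)]
\item There is an isomorphism
\[
\M_\omega(\Oc')'\cap\M_\omega\cong(\Ff(\Oc)\otimes\Qc)^G
\]
that sends $\pi_\omega(a)$ to $a\otimes1$ for $a\in\Af(\Oc)$. Generalised Haag duality holds for $\Oc$ if and only if $\Qc=\mathbb{C}1$.
\item Suppose that $\omega$ is factorial and invariant under some non-zero spacelike translation. Then $\Qc$ is the centre of $\pi_{\omega\circ\mean}(\Ff)''$, and it is equivariantly isomorphic to $L^\infty(G/H)$ for a closed subgroup $H$. There is an isomorphism of inclusions
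\[
\big(\M_\omega(\Oc)\subset\M_\omega(\Oc')'\cap\M_\omega\big)\cong\big(\Ff(\Oc)^G\subset\Ff(\Oc)^H\big),
\]
and generalised Haag duality holds for $\Oc$ if and only if the gauge symmetry is unbroken.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:BEC} shows that both alternatives in (b) occur among the KMS states of one massive theory at one temperature.

\section{General results for locally normal representations}\label{sec:general}

No property of the free field is used in this section. We first show that a commutation relation between local algebras determines a commutant in every locally normal representation. We then pass to the fixed points of a gauge group.

\subsection{Locally dual pairs}

Consider von Neumann algebras $\R_n$ and type I factors $\N_n$ on a common Hilbert space, with
\begin{equation}\label{eq:funnel}
\R_n\subset\N_n\subset\R_{n+1},\qquad n\in\mathbb{N}.
\end{equation}
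Let $\mathfrak{R}$ be the norm closure of $\bigcup_n\R_n$. A representation of $\mathfrak{R}$ is locally normal if it is normal on each $\R_n$. It is then faithful on each factor $\N_n$, and hence on each $\R_n$.

\begin{definition}
Let $\R$ be a von Neumann subalgebra of some $\R_k$, and let $\E\subset\mathfrak{R}$ be a unital $^*$-algebra commuting with $\R$. The pair $(\R,\E)$ is locally dual if for every $n$ there is $l$ such that
\begin{equation}\label{eq:localdual}
\R'\cap\R_n\subset(\E\cap\R_l)''.
\end{equation}
\end{definition}

For irreducible representations, the next statement is a variant of the theorem of Driessler and Summers~\cite{Driessler,Summers}, from whom we take the idea of combining~\eqref{eq:funnel} with a condition on relative commutants.

\begin{proposition}\label{prop:abstract}
Let $(\R,\E)$ be locally dual, $\pi$ a locally normal representation of $\mathfrak{R}$, and $\M=\pi(\mathfrak{R})''$. Then
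\[
\pi(\E)'=\pi(\R)\vee\M',
\]
and $a\otimes y\mapsto\pi(a)y$ extends to an isomorphism of $\R\otimes\M'$ onto this algebra. For each von Neumann subalgebra $\mathcal{Y}\subset\M'$, it maps $\R\otimes(\M'\cap\mathcal{Y}')$ onto $\pi(\E)'\cap\mathcal{Y}'$.
\end{proposition}

\begin{proof}
Let $\R\subset\R_k$. Since $\pi(\N_k)$ is a type I factor, the representation space factorises as $\Hil_1\otimes\Hil_2$ with
\[
\pi(\N_k)=\mathcal{B}(\Hil_1)\otimes1,\qquad \pi(\R)=\widetilde{\R}\otimes1
\]
for a von Neumann algebra $\widetilde{\R}\cong\R$. Every von Neumann algebra containing $\mathcal{B}(\Hil_1)\otimes1$ has its commutant inside $1\otimes\mathcal{B}(\Hil_2)$, and is therefore a tensor product with first factor $\mathcal{B}(\Hil_1)$. Thus
\[
\pi(\R_n)=\mathcal{B}(\Hil_1)\otimes\Cc_n\quad(n>k),\qquad \M=\mathcal{B}(\Hil_1)\otimes\Cc,\qquad \Cc=\bigvee_{n>k}\Cc_n .
\]
As $\pi$ is faithful on $\R_n$,
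\[
\pi(\R'\cap\R_n)=\pi(\R)'\cap\pi(\R_n)=\widetilde{\R}'\otimes\Cc_n .
\]
By~\eqref{eq:localdual} and the normality of $\pi$ on $\R_l$, the left-hand side lies in $\pi(\E)''$. Letting $n$ vary, we get $\widetilde{\R}'\otimes\Cc\subset\pi(\E)''$. Consequently
\[
\pi(\E)'\subset\widetilde{\R}\otimes\Cc'=\pi(\R)\vee\M',
\]
where we used $\M'=1\otimes\Cc'$. The opposite inclusion holds because $\E$ commutes with $\R$. The last display also exhibits the required isomorphism. Finally, if $\mathcal{Y}=1\otimes\widetilde{\mathcal{Y}}$, then
\[
\pi(\E)'\cap\mathcal{Y}'=(\widetilde{\R}\otimes\Cc')\cap(\mathcal{B}(\Hil_1)\otimes\widetilde{\mathcal{Y}}')=\widetilde{\R}\otimes(\Cc'\cap\widetilde{\mathcal{Y}}').\qedhere
\]
\end{proof}

The choice $\mathcal{Y}=\M'$ gives
\begin{equation}\label{eq:centre}
\pi(\E)'\cap\M=\pi(\R)\vee(\M\cap\M')\cong\R\otimes(\M\cap\M').
\end{equation}

\begin{remark}
Consider a vacuum net in two dimensions with Haag duality and the split property for wedges. By~\cite[Prop.~4.1, Lem.~4.2]{Mueger} it satisfies~\eqref{eq:funnel}, and the algebras of a double cone and of its complement form a locally dual pair. Equation~\eqref{eq:centre} therefore extends~\cite[Thm.~4.3]{Mueger} from irreducible to factorial locally normal representations.
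\end{remark}

\subsection{Results on gauge-invariant observables and duality}

We now work in the setting of Section~\ref{sec:gaugesetup}. Let $(\Hil,\pi,\Omega)$ be the GNS triple of $\omega\circ\mean$ and $\M=\pi(\Ff)''$, so that $\Pc=\M'$. The representation $\pi$ is locally normal because $\omega\circ\mean$ is. The formula $U(g)\pi(a)\Omega=\pi(\alpha_g(a))\Omega$ defines a strongly continuous unitary representation of $G$. We let $G$ act on $\mathcal{B}(\Hil)$ by $\Ad U$, and denote the corresponding normal mean again by $\mean$. The projection $e=\int_GU(g)\,\mathrm{d}g$ satisfies
\begin{equation}\label{eq:eye}
eye=\mean(y)e,\qquad y\in\mathcal{B}(\Hil).
\end{equation}
Its range is the closure of $\pi(\Af)\Omega$, so $\pi_\omega$ is the restriction of $\pi|_\Af$ to $e\Hil$.

Fix a double cone $\Oc$. Let $\E$ be the $^*$-algebra generated by all $\Ff(\Oc_1)$ with $\Oc_1\subset\Oc'$, and put $\Lc=\pi(\E)''$. By (F3), the algebras of a suitable exhausting sequence of double cones satisfy~\eqref{eq:funnel}. By (F4), the pair $(\Ff(\Oc),\E)$ is locally dual. Proposition~\ref{prop:abstract} with $\mathcal{Y}=\Pc^G$ gives
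\begin{equation}\label{eq:fielddual}
\Lc'\cap(\Pc^G)'\cong\Ff(\Oc)\otimes\Qc .
\end{equation}
This isomorphism is equivariant, as one sees on elementary tensors.

The following lemma relates $\Lc$ to the observables. Its first part is the familiar transfer of additivity from fields to observables, see~\cite{Roberts82}. The computation of commutants follows~\cite{DHR}.

\begin{lemma}\label{lem:observables}
As algebras on $e\Hil$,
\[
\M_\omega(\Oc')=\Lc^Ge,\qquad \M_\omega(\Oc')'=(\Lc')^Ge,\qquad \M_\omega'=\Pc^Ge .
\]
Moreover, the homomorphism $y\mapsto ye$ is injective on $(\Lc')^G$.
\end{lemma}

\begin{proof}
All spans in this proof are $\sigma$-weakly closed. We first show that
\begin{equation}\label{eq:span}
\Ff(\Oc_2)=\operatorname{span}\,\Af(\Oc_2)\Ff(\Oc_1)\qquad\text{if }\Oc_1\subset\Oc_2 .
\end{equation}
By the Peter--Weyl theorem, $\Ff(\Oc_2)$ is spanned by the members of multiplets $(f_j)$ with $\alpha_g(f_j)=\sum_if_iD_{ij}(g)$, where $D$ is irreducible. Choose $\psi_j\in\Ff(\Oc_1)$ as in (F2) for the same $D$. Then $a=\sum_jf_j\psi_j^*$ belongs to $\Af(\Oc_2)$ and $f_j=a\psi_j$. This proves~\eqref{eq:span}.

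Let $\Lc_0=\bigvee_{\Oc_1\subset\Oc'}\pi(\Af(\Oc_1))$, and for $\Oc_1\subset\Oc'$ put $S(\Oc_1)=\operatorname{span}\,\Lc_0\,\pi(\Ff(\Oc_1))$. By~\eqref{eq:span}, $S(\Oc_1)=S(\Oc_2)$ whenever $\Oc_1\subset\Oc_2\subset\Oc'$. Two intersecting double cones contain a common one, and $\Oc'$ is connected since the dimension is at least three. Hence $S=S(\Oc_1)$ is independent of $\Oc_1$. It contains $1$ and is stable under right multiplication by each $\pi(\Ff(\Oc_1))$ with $\Oc_1\subset\Oc'$, so it contains $\Lc$. Since $\mean(S)\subset\Lc_0$, we obtain $\Lc^G=\Lc_0$, which is the first identity. Normality of $\mean$ also gives $\M_\omega=\M^Ge$.

Next, let $\mathcal{Y}$ be any von Neumann algebra normalised by $U(G)$. Then $(\mathcal{Y}^G)'=\mathcal{Y}'\vee U(G)$ is spanned by the products $yU(g)$ with $y\in\mathcal{Y}'$. The commutant of $\mathcal{Y}^Ge$ on $e\Hil$ is $e(\mathcal{Y}^G)'e$, and by~\eqref{eq:eye} this equals $(\mathcal{Y}')^Ge$. The choices $\mathcal{Y}=\Lc$ and $\mathcal{Y}=\M$ yield the other two identities.

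Finally, let $y\in\Lc'$ satisfy $ye=0$, and take $\Oc_1\subset\Oc'$. Then $y$ vanishes on $\pi(\Ff(\Oc_1))e\Hil$. By the adjoint of~\eqref{eq:span} this set is total in $\Hil$, so $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}(a)]
By Lemma~\ref{lem:observables}, the algebra $\M_\omega(\Oc')'\cap\M_\omega$ is the relative commutant of $\Pc^Ge$ in $(\Lc')^Ge$. By injectivity, it is isomorphic to
\[
(\Lc')^G\cap(\Pc^G)'=\big(\Lc'\cap(\Pc^G)'\big)^G .
\]
By~\eqref{eq:fielddual} this is $(\Ff(\Oc)\otimes\Qc)^G$, and $\pi_\omega(a)=\pi(a)e$ corresponds to $a\otimes1$. If $\Qc=\mathbb{C}1$, duality follows.

If $\Qc\neq\mathbb{C}1$, then $\Qc$ contains an irreducible multiplet $(q_j)$, possibly for the trivial representation, with $q_1\notin\mathbb{C}1$. Choose $\psi_j\in\Ff(\Oc)$ as in (F2) for the same representation. The element $y=\sum_j\psi_j^*\otimes q_j$ is invariant, and $y(\psi_1\otimes1)=1\otimes q_1$. Hence $y\notin\Af(\Oc)\otimes1$, and duality fails.
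\end{proof}

It remains to compute $\Qc$ for an invariant state. We use asymptotic abelianness, which plays a similar role in the theory of the chemical potential~\cite{AHKT}. We also need the following fact: if a compact group acts continuously on a von Neumann algebra and only the scalars are fixed, then every isotypic subspace is finite-dimensional~\cite[Prop.~2.1]{HLS}.

\begin{proposition}\label{prop:QZ}
Let $\omega$ be factorial and invariant under $\tau_x$, where $x\neq0$ is spacelike. Then $\Qc^G=\mathbb{C}1$, and $\Qc$ coincides with the centre $\Z$ of $\M$.
\end{proposition}

\begin{proof}
The algebra $\Qc^G$ is the centre of $\Pc^G$. By Lemma~\ref{lem:observables}, $\Pc^G$ is isomorphic to the factor $\M_\omega'$, so $\Qc^G=\mathbb{C}1$. Clearly $\Z\subset\Qc$.

Define a unitary by $V\pi(a)\Omega=\pi(\tau_x(a))\Omega$. It normalises $\M$ and commutes with $U(G)$. Therefore $\Ad V$ preserves $\Qc$ and each of its isotypic subspaces, which are finite-dimensional. It also preserves the scalar product $\langle q\Omega,q'\Omega\rangle$, which is definite because $\Omega$ is separating for $\Pc$. It follows that $\Qc$ is the $\sigma$-weakly closed span of elements $q$ with
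\[
VqV^*=\lambda q,\qquad|\lambda|=1 .
\]
We show that each such $q$ lies in $\Z$.

Let $E_\lambda$ be the projection onto $\ker(V-\lambda)$. For a local element $a\in\Ff$, consider the bounded sequence
\[
a_n=\frac1n\sum_{k=1}^n\lambda^{-k}\pi(\tau_{kx}(a))\in\M .
\]
By (F1), $\|[a_n,\pi(b)]\|\to0$ for each local $b$. Any weak limit point of $(a_n)$ therefore belongs to $\Z$. By the mean ergodic theorem, $a_n\Omega\to E_\lambda\pi(a)\Omega$. Hence $E_\lambda\Hil\subset\overline{\Z\Omega}$, and in particular $q\Omega\in\overline{\Z\Omega}$.

Let $p$ be the projection onto $\overline{\Z\Omega}$. The abelian algebra $\Z p$ has a cyclic vector in $p\Hil$, so it is maximal abelian there. Since $pqp$ commutes with it, $pqp=zp$ for some $z\in\Z$. Then $z\Omega=pq\Omega=q\Omega$. As $\Omega$ is separating for $\Pc$, we conclude that $q=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}(b)]
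By Proposition~\ref{prop:QZ} and part (a), duality holds exactly when $\Z=\mathbb{C}1$, that is, when the symmetry is unbroken.

The elements of $\Z$ with norm-continuous orbit form a weakly dense $\operatorname{C}^*$-algebra $C(X)$. Invariant continuous functions separate the orbits of a compact group, and $\Z^G=\mathbb{C}1$. Thus $X$ is a single orbit $G/H$. The vector state of $\Omega$ is faithful on $\Z$ and restricts to the invariant measure on $G/H$, so $\Z\cong L^\infty(G/H)$.

For $a\in\Ff(\Oc)^H$, let $\iota(a)$ be the function $gH\mapsto\alpha_g(a)$. Then $\iota$ is an injective normal homomorphism into $(\Ff(\Oc)\otimes L^\infty(G/H))^G$, and $\iota(a)=a\otimes1$ for $a\in\Af(\Oc)$. For $b\in\Ff(\Oc)$ and $f\in C(G/H)$, the group average of $b\otimes f$ equals
\[
\iota\Big(\int_Gf(k^{-1}H)\,\alpha_k(b)\,\mathrm{d}k\Big).
\]
These averages span a $\sigma$-weakly dense subspace of the fixed-point algebra, so $\iota$ is surjective. Part (a) now gives the isomorphism of inclusions.
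\end{proof}

\section{Scalar field in locally normal and KMS representations}\label{sec:scalar}

\subsection{Fock representation of a quasi-free state}

For a covariance $\mu$, let $\X_\mu$ be the real Hilbert space obtained by completing $\D$, and let $\X_\mu(\Oc)$ be the closure of $\D(\Oc)$ in it. By~\eqref{eq:dominate}, the form $\sigma$ extends continuously to $\X_\mu$.

According to~\cite[Prop.~3.1]{KW}, $\X_\mu$ embeds isometrically as a closed real subspace of a complex Hilbert space, with $\sigma=2\operatorname{Im}\langle\cdot,\cdot\rangle$. The GNS representation is given by the Weyl operators on the Fock space over that Hilbert space. If the state is pure, $\X_\mu$ is the whole space. In the notation of Theorem~\ref{thm:araki}, the algebra of an open set $\Oc$ is $\R_{\mathrm{S}}(\X_\mu(\Oc))$.

\begin{lemma}\label{lem:quasifree}
Generalised Haag duality holds for an open set $\Oc$ in the quasi-free state with covariance $\mu$ if and only if
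\begin{equation}\label{eq:oneparticle}
\{v\in\X_\mu:\sigma(v,w)=0\text{ for all }w\in\D(\Oc')\}=\X_\mu(\Oc).
\end{equation}
The state is factorial if and only if $\sigma$ is non-degenerate on $\X_\mu$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:araki}, the right-hand side of~\eqref{eq:GHD} is the algebra of the closed real subspace on the left of~\eqref{eq:oneparticle}. Likewise, the centre is the algebra of $\X_\mu\cap\X_\mu^\sigma$. Distinct closed real subspaces give distinct algebras.
\end{proof}

The inclusion $\supset$ in~\eqref{eq:oneparticle} always holds, by locality.

Our other tool is multiplication of Cauchy data by a real function $\chi\in C_c^\infty(\Sigma)$, that is, $\chi u=(\chi u_0,\chi u_1)$. If $\mu$ is the covariance of a Hadamard state, this operation is bounded on $\X_\mu$ by Lemma~\ref{lem:cutoff}. By continuity,
\begin{equation}\label{eq:symmetric}
\sigma(\chi v,w)=\sigma(v,\chi w),\qquad v,w\in\X_\mu .
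\end{equation}

\subsection{Haag duality for bounded regions}

Choose relatively compact open sets $\B_n$ that exhaust $\Sigma$, with $\overline{\B}_n\subset\B_{n+1}$. Put $\Oc_n=C(\B_n)$ and $\R_n=\M_\infty(\Oc_n)$. By Theorem~\ref{thm:verch}(iii), we may assume~\eqref{eq:funnel} after passing to a subsequence. Choose $\chi_n\in C_c^\infty(\B_{n+1},\mathbb{R})$ equal to $1$ near $\overline{\B}_n$.

For double cones in the Minkowski vacuum, the next lemma is closely related to the relative duality studied in~\cite{Driessler,Camassa}. Here no regularity of the region is required.

\begin{lemma}\label{lem:pair}
For every bounded open set $\Oc$, the pair $\big(\M_\infty^d(\Oc),\pi_\infty(\mathcal{A}(\Oc'))\big)$ is locally dual.
\end{lemma}

\begin{proof}
Write $\X=\X_{\mu_\infty}$ and choose $k$ with $\Oc\subset\Oc_k$. For $n\geq k$, Equation~\eqref{eq:diamond} gives
\begin{equation}\label{eq:outside}
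(1-\chi_n)\D\subset\D(\Oc_n')\subset\D(\Oc').
\end{equation}
Writing $\chi_nw=w-(1-\chi_n)w$, we deduce that
\begin{equation}\label{eq:inside}
\chi_n\D(\Oc')\subset\D(\Oc')\cap\D(\Oc_{n+1}).
\end{equation}

Let $v\in\X(\Oc')^\sigma$. By~\eqref{eq:symmetric} and~\eqref{eq:outside}, $\sigma((1-\chi_k)v,w)=0$ for all $w\in\D$. Since $\omega^\infty$ is pure, $\sigma$ is non-degenerate on $\X$. Hence $v=\chi_kv\in\X(\Oc_{k+1})$. By Theorem~\ref{thm:araki}, this means that $\M_\infty^d(\Oc)\subset\R_{k+1}$.

The same theorem gives, for $n\geq k$,
\[
\M_\infty^d(\Oc)'\cap\R_n=\R_{\mathrm{S}}\big(\X(\Oc')\cap\X(\Oc_n)\big).
\]
Let $v\in\X(\Oc')\cap\X(\Oc_n)$, and choose $w_j\in\D(\Oc')$ with $w_j\to v$. The bounded operator $\chi_n$ is the identity on $\X(\Oc_n)$, so $\chi_nw_j\to v$. Therefore
\begin{equation}\label{eq:shell}
\M_\infty^d(\Oc)'\cap\R_n\subset\R_{\mathrm{S}}\big(\chi_n\D(\Oc')\big).
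\end{equation}
By~\eqref{eq:inside}, the generators of the algebra on the right lie in $\pi_\infty(\mathcal{A}(\Oc'))\cap\R_{n+1}$. This is~\eqref{eq:localdual} for $n\geq k$, and hence for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The representation $\pi$ extends to a locally normal representation of $\mathfrak{R}$, which again generates $\M_\pi$. Equations~\eqref{eq:main1} and~\eqref{eq:main2} follow from Lemma~\ref{lem:pair}, Proposition~\ref{prop:abstract} and Equation~\eqref{eq:centre}.

Under the isomorphism~\eqref{eq:main2}, the algebra $\M_\pi(\Oc)=\pi(\M_\infty(\Oc))$ corresponds to $\M_\infty(\Oc)\otimes1$. Thus~\eqref{eq:GHD} is equivalent to
\[
\M_\infty(\Oc)\otimes1=\M_\infty^d(\Oc)\otimes\Z_\pi ,
\]
that is, to $\Z_\pi=\mathbb{C}1$ together with $\M_\infty(\Oc)=\M_\infty^d(\Oc)$. For regular diamonds the last equality is Theorem~\ref{thm:verch}(iv).
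\end{proof}

\begin{remark}
The states $\omega^\beta$ are factorial for all $m\geq0$. Indeed, $\coth(\beta h/2)^{1/2}\geq1$ is a closed operator, so the natural map $\X_{\mu_\beta}\to\X_{\mu_\infty}$ is injective. A vector that is $\sigma$-orthogonal to $\D$ has image zero and therefore vanishes. Lemma~\ref{lem:quasifree} applies. Theorem~\ref{thm:main} thus contains~\cite[Thm.~1]{GS} and extends it to $m=0$, to boosted diamonds and to arbitrary Cauchy surfaces.
\end{remark}

\begin{remark}
The argument also covers an interacting model. For the massive free field in two dimensions, the vacuum norm of time-zero data is equivalent to the norm of $H^{1/2}\oplus H^{-1/2}$, so the proof of Lemma~\ref{lem:pair} applies unchanged. Condition~\eqref{eq:funnel} and vacuum duality hold by~\cite{Buchholz,Driessler,Araki64}. The $P(\varphi)_2$ theory has the same time-zero algebras and, by finite propagation speed, the same quasi-local algebra~\cite{GJ}. Its algebra of $\Oc'$ contains the time-zero algebras outside $\Oc$ and commutes with the algebra of $\Oc$. By~\eqref{eq:centre}, double cones based on the time-zero line therefore satisfy generalised Haag duality in every locally normal factorial state of $P(\varphi)_2$, at any temperature and coupling.
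\end{remark}

\subsection{Haag duality for unbounded regions}

We begin with the counterexample. It uses a Bogoliubov automorphism that makes a sum of field operators in $\Oc$ converge only after a correction by an operator far away in $\Oc'$. The mechanism resembles the classical failure to interchange intersections and joins of $\sigma$-algebras~\cite{vW}.

\begin{proposition}\label{prop:counter}
Let $\B\subset\Sigma$ be open, and suppose that neither $\B$ nor $\Sigma\setminus\overline{\B}$ is relatively compact. Then Haag duality for $\Oc=C(\B)$ fails in some pure quasi-free Hadamard state.
\end{proposition}

\begin{proof}
Choose a locally finite family of pairwise disjoint coordinate balls $U_n\subset\B$ and $\widetilde U_n\subset\Sigma\setminus\overline{\B}$, $n\geq1$. Choose data $q_n,p_n$ supported in $U_n$ and $\tilde q_n,\tilde p_n$ supported in $\widetilde U_n$, with $\sigma(q_n,p_n)=\sigma(\tilde q_n,\tilde p_n)=1$. They form a symplectic basis of their algebraic span $S$. By local finiteness, for each $u\in\D$ the sum
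\begin{equation}\label{eq:projection}
\Pi u=\sum_n\big(\sigma(u,p_n)q_n-\sigma(u,q_n)p_n+\sigma(u,\tilde p_n)\tilde q_n-\sigma(u,\tilde q_n)\tilde p_n\big)
\end{equation}
is finite. This gives a $\sigma$-orthogonal decomposition $\D=S\oplus\ker\Pi$. With $\tilde q_0=0$, put
\[
\xi_n=q_n+\tilde q_n-\tilde q_{n-1},\qquad \eta_n=\tilde p_n-p_n+p_{n+1}.
\]
The pairs $(\xi_n,p_n)$ and $(\tilde q_n,\eta_n)$ form a second symplectic basis of $S$. The only relation that is not immediate is
\[
\sigma(\xi_n,\eta_k)=-\delta_{n,k}+\delta_{n,k+1}+\delta_{n,k}-\delta_{n-1,k}=0 .
\]
Choose $\varepsilon_n>0$ with $\sum_n\varepsilon_n(\|q_n\|_{\mu_\infty}+\|\tilde p_n\|_{\mu_\infty})<\infty$. Define a symplectic bijection $T$ of $\D$ as the identity on $\ker\Pi$ and by
\[
T\xi_n=\varepsilon_nq_n,\qquad Tp_n=\varepsilon_n^{-1}p_n,\qquad T\tilde q_n=\varepsilon_n^{-1}\tilde q_n,\qquad T\eta_n=\varepsilon_n\tilde p_n .
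\]
Let $\omega$ be the composition of $\omega^\infty$ with the automorphism $\Wy(u)\mapsto\Wy(Tu)$. It is pure and quasi-free, with covariance $\mu(u,v)=\mu_\infty(Tu,Tv)$.

We check that $\omega$ is a Hadamard state. Test functions supported in a fixed compact subset of $\ST$ have Cauchy data supported in a fixed compact subset of $\Sigma$. By~\eqref{eq:projection}, on their classes $u$ we have
\[
Tu=u+\sum_{i=1}^N\sigma(u,a_i)b_i
\]
with fixed $a_i,b_i\in\D$. The distributions $\sigma(\cdot,a_i)$ on $\ST$ are smooth. So are the distributions $\mu_\infty(\cdot,b_i)$, because both covectors are non-zero at every point of the wave front set of a Hadamard two-point function~\cite{Radzikowski}, \cite[Thm.~8.2.12]{Hormander}. Hence $\mu-\mu_\infty$ has a smooth kernel, as required.

Now consider
\[
x_n=\sum_{k=1}^n\xi_k=\sum_{k=1}^nq_k+\tilde q_n,\qquad y_n=p_1+\sum_{k=1}^n\eta_k=\sum_{k=1}^n\tilde p_k+p_{n+1}.
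\]
By the choice of $\varepsilon_n$, these sequences have limits $x,y\in\X_\mu$. For $w\in\D(\Oc')$, the number $\sigma(x_n,w)=\sigma(\tilde q_n,w)$ vanishes for large $n$. So $x$ belongs to the left-hand side of~\eqref{eq:oneparticle}. For $w\in\D(\Oc)$, the number $\sigma(y_n,w)=\sigma(p_{n+1},w)$ vanishes for large $n$. So $y$ is $\sigma$-orthogonal to $\X_\mu(\Oc)$. But $\sigma(x_n,y_n)=\sigma(\xi_1,p_1)=1$ for all $n$, whence $\sigma(x,y)=1$ and $x\notin\X_\mu(\Oc)$. By Lemma~\ref{lem:quasifree}, duality fails.
\end{proof}

This phenomenon is excluded if cut-off functions approximate the identity. Let $\mathscr{S}_c$ be the space of compactly supported real data of class $H^{1/2}\oplus H^{-1/2}$ on $\Sigma$. Convergence in $\mathscr{S}_c$ means convergence in the Sobolev norm with supports in a common compact set.

\begin{proposition}\label{prop:local}
Let $\mu$ be the covariance of a quasi-free Hadamard state. Suppose that some sequence $\chi_j\in C_c^\infty(\Sigma,\mathbb{R})$ converges strongly to the identity on $\X_\mu$. For an open set $\B\subset\Sigma$, generalised Haag duality holds for $C(\B)$ in this state if and only if
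\begin{equation}\label{eq:star}
\text{every $v\in\mathscr{S}_c$ with $\supp v\subset\overline{\B}$ is a limit in $\mathscr{S}_c$ of elements of $\D(C(\B))$.}
\end{equation}
\end{proposition}

\begin{proof}
Put $\Oc=C(\B)$. Each element of $\mathscr{S}_c$ is a limit in $\mathscr{S}_c$ of smooth data. By Theorem~\ref{thm:verch}(i) it therefore defines an element of $\X_\mu$, whose $\sigma$-pairing with $\D$ is the distributional one. We may thus regard $\mathscr{S}_c$ as a subspace of $\X_\mu$. By Lemma~\ref{lem:cutoff} and Theorem~\ref{thm:verch}(i), each $\chi\in C_c^\infty(\Sigma,\mathbb{R})$ maps $\X_\mu$ into $\mathscr{S}_c$ and convergent sequences to convergent sequences. By~\eqref{eq:diamond}, an element of $\mathscr{S}_c$ is $\sigma$-orthogonal to $\D(\Oc')$ exactly when it is supported in $\overline{\B}$.

Assume~\eqref{eq:oneparticle}, and let $v\in\mathscr{S}_c$ be supported in $\overline{\B}$. There are $u_n\in\D(\Oc)$ with $u_n\to v$ in $\X_\mu$. If $\chi=1$ near $\supp v$, then $\chi u_n\in\D(\Oc)$ and $\chi u_n\to v$ in $\mathscr{S}_c$. This is~\eqref{eq:star}.

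Conversely, assume~\eqref{eq:star}, and let $v\in\X_\mu$ be $\sigma$-orthogonal to $\D(\Oc')$. Since $\chi_j$ preserves $\D(\Oc')$, the vectors $\chi_jv\in\mathscr{S}_c$ have the same property. By~\eqref{eq:star} they belong to $\X_\mu(\Oc)$, and so does their limit $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
(a) If $\B$ is relatively compact, apply Theorem~\ref{thm:main}. If $\Sigma\setminus\B$ is relatively compact, then $\Oc=C(\Sigma\setminus\overline{\B})$ is a regular diamond or empty, with $\Oc'=C(\B)$ and $C(\B)'=\Oc$. Since $\M^d_\infty(\Oc)=\M_\infty(\Oc)$, Equation~\eqref{eq:main1} reads
\[
\M_\pi(C(\B))'=\M_\pi(C(\B)')\vee\M_\pi' .
\]
In the remaining case Proposition~\ref{prop:counter} applies, because $\Sigma\setminus\B$ is the closure of $\Sigma\setminus\overline{\B}$. The representation obtained there is irreducible, and it is locally normal by Theorem~\ref{thm:verch}(ii).

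(b) Since $1\leq\coth(\beta h/2)\leq\coth(\beta m/2)$, the two norms in~\eqref{eq:covariances} are equivalent. Condition~\eqref{eq:oneparticle} is therefore the same for $\mu_\beta$ and for $\mu_\infty$.

(c) By Lemma~\ref{lem:uniform}, Proposition~\ref{prop:local} applies to both $\mu_\beta$ and $\mu_\infty$. Condition~\eqref{eq:star} does not involve the state, so the two dualities are equivalent.

Suppose finally that $\B$ has the stated boundary regularity, and let $v\in\mathscr{S}_c$ be supported in $\overline{\B}$. By a partition of unity, we may assume that $v$ is supported either in $\B$ or in a neighbourhood where $\B$ is the set above a continuous graph. In the second case, an arbitrarily small upward translation moves the support into $\B$. Translations are strongly continuous on Sobolev spaces, so in both cases mollification gives the approximation required in~\eqref{eq:star}.
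\end{proof}

\subsection{Failure of duality in a Bose--Einstein condensate}\label{sec:BEC}

On four-dimensional Minkowski spacetime, consider two free fields $\phi_1,\phi_2$ of the same mass $m\geq0$. Let $\Ff(\Oc)=\M_\infty(\Oc)\otimes\M_\infty(\Oc)$, and let $G=SO(2)$ rotate the two components.

Condition (F1) is clear. For (F2), take a real test function $f$ supported in $\Oc$ with $\operatorname{E}f\neq0$. The normal operator $\phi_1(f)+i\phi_2(f)$ has trivial kernel. Its phase is a unitary in $\Ff(\Oc)$ whose integer powers realise all characters of $G$. For one component, (F3) is Theorem~\ref{thm:verch}(iii). To obtain (F4) for one component, take for $\Sigma$ the hyperplane containing the base $\B$ of $\Oc$, and take balls for the $\B_n$. In~\eqref{eq:shell} we have $\M^d_\infty(\Oc)=\M_\infty(\Oc)$, and each element of $\chi_n\D(\Oc')$ is a finite sum of data supported in balls inside $\B_{n+1}\setminus\overline{\B}$. This gives (F4). Both conditions pass to the tensor square.

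The vacuum is a pure gauge-invariant state of $\Ff$. By Theorem~\ref{thm:gauge}(a), or by~\cite{DHR}, the observables satisfy Haag duality in their vacuum representation.

\begin{proposition}\label{prop:BEC}
Let $m\geq0$ and $0<\beta<\infty$. There are locally normal, factorial, translation-invariant states $\omega_c$ on $\Af$, labelled by a condensate amplitude $c\geq0$, which are $\beta$-KMS states for the free dynamics. Generalised Haag duality holds for every double cone if $c=0$, and for no double cone if $c>0$.
\end{proposition}

\begin{proof}
In this proof $\D$, $\sigma$, $K$ and $\Wy$ refer to the two-component field. Let $\kappa$ be the one-particle charge operator, with eigenvalues $\pm1$. The operator $h-m\kappa\geq0$ generates a dynamics $\theta_t$, which is the time translation composed with a gauge rotation of angular velocity $m$. On $\Af$, it agrees with the free dynamics.

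The operator $\rho=(e^{\beta(h-m\kappa)}-1)^{-1}$ multiplies by two functions $\rho_\pm(\mathbf{p})$ that decay exponentially. Near the origin they are $O(|\mathbf{p}|^{-2})$ if $m>0$ and $O(|\mathbf{p}|^{-1})$ if $m=0$. Hence $(1+|\mathbf{p}|)^k\rho_\pm$ is integrable with respect to the invariant measure on the mass shell, for every $k$. Let $\varphi_0$ be the quasi-free state with covariance
\[
\|Ku\|^2+\nu(u),\qquad \nu(u)=2\|\rho^{1/2}Ku\|^2 .
\]
It is the standard $\beta$-KMS state for $\theta$~\cite{AW,BR}, and it is invariant under $G$ and the translations.

To check local normality, let $u$ have time-zero data in a fixed ball. The real and imaginary parts of the components of $(Ku)(\mathbf{p})$ have the form $\sigma(u,w_{\mathbf{p}})$, where $w_{\mathbf{p}}$ is the data of a plane wave multiplied by a fixed cut-off function. The norms $\|Kw_{\mathbf{p}}\|$ are polynomially bounded. The real rank-one operators $\operatorname{Re}\langle Kw_{\mathbf{p}},\cdot\rangle Kw_{\mathbf{p}}$, weighted with $2\rho_\pm$, therefore integrate to a positive trace-class operator. Diagonalising it gives
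\[
\nu(u)=\sum_j\sigma(u,a_j)^2,\qquad \sum_j\|a_j\|^2<\infty,
\]
with $a_j$ in the vacuum one-particle space. On the algebra of the ball, $\varphi_0$ is thus the average of the coherent vector states with displacement $\sum_jg_ja_j$, where the $g_j$ are independent standard Gaussian variables. So $\varphi_0$ extends to a locally normal state on $\Ff$.

For one choice of sign, the spatially constant solution $s=(\cos mx^0,\pm\sin mx^0)$ is invariant under $\theta$. The automorphism
\[
\gamma_c(\Wy(u))=e^{ic\,\sigma(u,s)}\Wy(u)
\]
commutes with $\theta$ and with the spatial translations. On each local algebra it is implemented by a Weyl operator. Therefore $\varphi_c=\varphi_0\circ\gamma_c$ is a locally normal, spatially homogeneous $\beta$-KMS state for $\theta$. Its restriction $\omega_c$ to $\Af$ is a translation-invariant $\beta$-KMS state for the free dynamics.

By the Riemann--Lebesgue lemma, for Weyl operators $a,b$ both $\varphi_c(a\,\theta_t(b))$ and $\varphi_c(a\,\tau_{\mathbf{x}}(b))$ tend to $\varphi_c(a)\varphi_c(b)$ as $|t|\to\infty$ and $|\mathbf{x}|\to\infty$, respectively. The first limit shows that the GNS vector of $\varphi_c$ spans the space of $\theta$-invariant vectors. The same then holds for $\omega_c$, whose GNS space is a subspace. In a KMS representation the centre is pointwise invariant under the dynamics, and the GNS vector is separating~\cite[Sec.~5.3]{BR}. Hence $\varphi_c$ and $\omega_c$ are factorial.

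For $c=0$ the extension $\omega_0\circ\mean=\varphi_0$ is factorial, so the symmetry is unbroken. For $c>0$ the solution $s$ is not gauge invariant. We can therefore choose a Weyl operator $a$ for which $F(g)=\varphi_c(\alpha_g(a))$ is not constant. By dominated convergence,
\[
\lim_{|\mathbf{x}|\to\infty}(\omega_c\circ\mean)(a^*\tau_{\mathbf{x}}(a))=\int_G|F|^2\,\mathrm{d}g>\Big|\int_GF\,\mathrm{d}g\Big|^2=|(\omega_c\circ\mean)(a)|^2 .
\]
All weak limit points of the represented operators $\tau_{\mathbf{x}}(a)$ are central, so equality would hold if $\omega_c\circ\mean$ were factorial. Thus the symmetry is broken. Both assertions now follow from Theorem~\ref{thm:gauge}(b).
\end{proof}

\begin{remark}
Theorem~\ref{thm:gauge} is proved here for Bose fields only, and we do not know whether (F4) can be replaced by Haag duality of the field net in the vacuum. We also leave open whether Theorem~\ref{thm:unbounded}(b) holds for $m=0$ for those unbounded regions that are not covered by part (c).
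\end{remark}

\appendix

\section{Theorems of Araki and Verch}\label{app:quoted}

Let $\Hil$ be a complex Hilbert space with symplectic form $\sigma=2\operatorname{Im}\langle\cdot,\cdot\rangle$. For a real subspace $\Ks$, denote by $\Ks^\sigma$ its symplectic complement. Denote by $\R_{\mathrm{S}}(\Ks)$ the von Neumann algebra on the symmetric Fock space generated by the Weyl operators of the vectors in $\Ks$.

\begin{theorem}[\cite{Araki63}, see also~\cite{EO}]\label{thm:araki}
One has $\R_{\mathrm{S}}(\Ks)=\R_{\mathrm{S}}(\overline{\Ks})$ and $\R_{\mathrm{S}}(\Ks)'=\R_{\mathrm{S}}(\Ks^\sigma)$. On closed real subspaces, the map $\R_{\mathrm{S}}$ is injective and satisfies $\R_{\mathrm{S}}(\Ks_1)\cap\R_{\mathrm{S}}(\Ks_2)=\R_{\mathrm{S}}(\Ks_1\cap\Ks_2)$.
\end{theorem}

Pure quasi-free Hadamard states exist on every globally hyperbolic spacetime, by the deformation argument of~\cite{FNW}. We use the following properties.

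\begin{theorem}[{\cite[Sec.~3.4, Thm.~3.6]{Verch97}, building on~\cite{Verch93,Verch94}}]\label{thm:verch}
Let $\omega$ be a quasi-free Hadamard state of the Klein--Gordon field on $\ST$, with covariance $\mu$ and GNS representation $\pi$.
\begin{enumerate}[(i)]
\item On smooth data supported in a fixed compact subset of a Cauchy surface, $\|\cdot\|_\mu$ is equivalent to the norm of $H^{1/2}\oplus H^{-1/2}$.
\item For bounded $\Oc$, the restrictions of $\pi$ and $\pi_\infty$ to $\mathcal{A}(\Oc)$ are quasi-equivalent.
\item For bounded $\Oc$, there are a bounded $\Oc_1$ and a type I factor $\N$ with $\M_\pi(\Oc)\subset\N\subset\M_\pi(\Oc_1)$.
\item If $\omega$ is pure, then $\M_\pi(\Oc)'=\M_\pi(\Oc')$ for every regular diamond $\Oc$.
\end{enumerate}
\end{theorem}

In (ii) and (iii) it makes no difference whether one uses bounded or relatively compact sets, since $\D(C(\B))\subset\D(\Oc)$ for every neighbourhood $\Oc$ of $\overline{\B}$ in $\ST$. Item (iii) is a weak form of the split property, in which $\Oc_1$ may be much larger than $\Oc$. It carries over directly from the ultrastatic case~\cite{Verch93}, because the deformation isomorphism of~\cite{FNW} and its inverse map each local algebra into a local algebra. See also~\cite{Fewster}.

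\section{Technical results}\label{app:technical}

\begin{lemma}\label{lem:cutoff}
Let $\mu$ be the covariance of a quasi-free Hadamard state and $\chi\in C_c^\infty(\Sigma,\mathbb{R})$. Then $u\mapsto\chi u$ extends to a bounded operator on $\X_\mu$.
\end{lemma}

\begin{proof}
Fix a compact neighbourhood $Y$ of $\supp\chi$, and let $\|\cdot\|_S$ be a norm of $H^{1/2}\oplus H^{-1/2}$ on data supported in $Y$. Below, $w$ runs over the smooth data supported in $Y$ with $\|w\|_S\leq1$. The spaces $H^{1/2}$ and $H^{-1/2}$ are dual to each other. Together with Theorem~\ref{thm:verch}(i) and~\eqref{eq:dominate}, this gives, for all $u\in\D$,
\[
\|\chi u\|_\mu\leq C_1\|\chi u\|_S\leq C_2\sup_w|\sigma(\chi u,w)|=C_2\sup_w|\sigma(u,\chi w)|\leq2C_2\|u\|_\mu\sup_w\|\chi w\|_\mu .
\]
The last supremum is finite, by Theorem~\ref{thm:verch}(i) and the boundedness of $\chi$ on Sobolev spaces.
\end{proof}

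The next proof passes from the energy norm to the one-particle norm by symplectic duality and interpolation. This idea is due to Verch~\cite[Thm.~2.2]{Verch97}.

\begin{lemma}\label{lem:uniform}
On Minkowski spacetime with $m\geq0$, let $\Sigma$ be as in Theorem~\ref{thm:unbounded}(c). Let $\chi\in C_c^\infty(\mathbb{R}^3,\mathbb{R})$ equal $1$ near the origin, and let $\chi_j(\mathbf{x})=\chi(\mathbf{x}/j)$ act on the data on $\Sigma$. Then $\chi_j\to1$ strongly on $\X_{\mu_\infty}$ and on $\X_{\mu_\beta}$.
\end{lemma}

\begin{proof}
For each $u\in\D$ we have $\chi_ju=u$ for large $j$. It therefore suffices to bound the operator norms uniformly in $j$.

Put $\|u\|_s=\|h^sKu\|$ for $|s|\leq1/2$. If $\phi$ is the solution corresponding to $u$, then
\[
2\|u\|_s^2=\|h^{s+1/2}\phi(0,\cdot)\|_{L^2}^2+\|h^{s-1/2}\dot\phi(0,\cdot)\|_{L^2}^2 .
\]
The function $|\mathbf{p}|^{-2}$ is locally integrable in three dimensions. Hence these norms are finite for $m=0$ as well, and $K\D$ is dense in $\operatorname{dom}h^{1/2}\cap\operatorname{dom}h^{-1/2}$ for the graph norm.

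By conservation of energy, $2\|u\|_{1/2}^2$ can be computed as a flux through $\Sigma$:
\[
2\|u\|_{1/2}^2=\int\big(\dot\phi^2+|\nabla\phi|^2+m^2\phi^2+2\dot\phi\,\nabla f\cdot\nabla\phi\big)\big|_{x^0=f(\mathbf{x})}\,\mathrm{d}^3\mathbf{x}.
\]
The data on $\Sigma$ satisfy $\nabla u_0=\nabla\phi+\dot\phi\nabla f$ and $u_1=(1-|\nabla f|^2)^{-1/2}(\dot\phi+\nabla f\cdot\nabla\phi)$. Since $\sup|\nabla f|<1$, this change of variables and its inverse are uniformly bounded, and
\[
\|u\|_{1/2}^2\asymp\int\big(|\nabla u_0|^2+m^2u_0^2+u_1^2\big)\,\mathrm{d}^3\mathbf{x}.
\]
We have $|\nabla\chi_j(\mathbf{x})|\leq C/|\mathbf{x}|$ uniformly in $j$. Hardy's inequality $\||\mathbf{x}|^{-1}u_0\|_{L^2}\leq2\|\nabla u_0\|_{L^2}$ then gives $\|\chi_ju\|_{1/2}\leq C'\|u\|_{1/2}$, with $C'$ independent of $j$.

By the density noted above,
\[
2\|u\|_{-1/2}=\sup\{|\sigma(u,w)|:w\in\D,\ \|w\|_{1/2}\leq1\}.
\]
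Equation~\eqref{eq:symmetric} therefore yields $\|\chi_ju\|_{-1/2}\leq C'\|u\|_{-1/2}$. The two continuous extensions of $\chi_j$ agree on $\operatorname{dom}h^{1/2}\cap\operatorname{dom}h^{-1/2}$, again by density. Interpolation in the Hilbert scale of $h$, after complexifying the underlying real spaces, gives $\|\chi_ju\|_0\leq C'\|u\|_0$. Finally, $\coth(\beta t/2)\asymp1+t^{-1}$ for $t>0$, so that
\[
\|u\|_{\mu_\infty}=\|u\|_0,\qquad \|u\|_{\mu_\beta}^2\asymp\|u\|_0^2+\|u\|_{-1/2}^2 .
\]
Both uniform bounds follow.
\end{proof}

\end{document}
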